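# Subthreshold pair production in laser pulses of arbitrary intensity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Subthreshold $e^+e^-$ production by a photon in a short, weak laser pulse is commonly described by folding the Breit-Wheeler cross section with the pulse spectrum. We prove a folding law that does not require a weak pulse. For every plane-wave pulse, the exact Furry-picture probability differs from the folded one by at most two terms. One is of order $\kappa^{1/3}$ times the high-frequency part of the fluence, and the other is of order $e^{-c/\kappa}$ times the total fluence, where $\kappa\le1$ is the Ritus parameter. The constants are independent of intensity, duration, shape and polarization, and the exponent $1/3$ is optimal. A corresponding law holds for every harmonic. For a $\cos^2$ pulse with $N$ cycles, the yield far below threshold is proportional to $a_0^2s^4/N^4$ at any fixed $a_0$. The first nonlinear correction is an oscillation governed by the pulse-averaged effective mass.

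## 1. Introduction

Two photons with squared center-of-mass energy $s$ can create a pair [1] only if $\zeta=4m^2/s<1$. In a laser wave with strength parameter $a_0$, the region $\zeta>1$ is reached by multiphoton absorption. For $a_0\gg1$ and small $\kappa=2a_0/\zeta$, the rate in an infinite wave falls like $e^{-8/(3\kappa)}$ [2].

A finite pulse also contains frequencies far above its carrier, and the subthreshold yield can be much larger [3]. Nousch, Seipt, Kämpfer and Titov [4] explained this enhancement with a folding model, in which weak-field cross sections are averaged over powers of the envelope spectrum. They checked the model numerically at $a_0=0.01$ and $0.1$. They assigned bandwidth dominance to the regime $Na_0^2<1$, where $N$ is the number of cycles.

Later work refined this picture. Titov et al. [5] obtained the Fourier transforms of powers of the envelope as the weak-field harmonic profiles. Jansen and Müller [6] modeled the pair spectra by convolutions of photon densities and found a dominant one-photon tail at high energies. Tang and King [7] and Blackburn and King [8] analyzed the exact term of order $a_0^2$, which forms a floor of the yield as $a_0\to0$. The same term governs the high-energy limit at fixed $\kappa$, where again $a_0\to0$ [9]. For larger $a_0$ one has the locally monochromatic approximation and its extension to finite bandwidth [10], both based on a slowly varying envelope. For an x-ray pulse assisted by a laser, the laser has been interpreted as mainly redistributing the pairs in phase space [11]. To our knowledge, none of these works bounds the error of a folding formula or establishes one for general pulses with $a_0\gtrsim1$.

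Here we do both. Section 2 puts the probability into a convenient form. Section 3 states the folding law and evaluates it for the pulse of [4]. Section 4 proves the law, extends it to all harmonics and shows that its error exponent is optimal. Section 5 is a summary.

## 2. Pair production in a pulse of arbitrary shape

Let $\phi=k\cdot x$, and let $a(\phi)=eA_\perp/m\in\mathbb R^2$ be the potential, with field $E=a'$. By a *pulse* we mean any $a$ for which $a$ and $E$ are integrable and $E$ is bounded. No carrier-envelope decomposition is assumed. We write $\hat f(\ell)=\int d\phi\,e^{i\ell\phi}f(\phi)$ and define

$$
a_0=\sup|a|,\qquad \kappa=\frac2\zeta\sup|E|,
$$

$$
F(\Omega)=\int_{|\ell|>\Omega}\frac{d\ell}{2\pi}|\hat E|^2,\qquad F_0=F(0),\qquad
F_*=\int\frac{d\ell}{2\pi}\,|\hat E|^2e^{-\zeta/|\ell|}. \tag{1}
$$

Thus $F_0$ measures the fluence, and $F_*$ is the part carried by frequencies comparable to the threshold frequency $\zeta$ or above it.

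For an unpolarized probe photon, the probability to first order in $\alpha$ and to all orders in $a$ is (Eq. (1) of [7])

$$
P=\frac{\alpha\zeta^2}{16\pi^2}\int_0^1\frac{dt}{t(1-t)}\int d^2r\,
\Big\{|B_0|^2+(2\lambda-1)\big[|B_1|^2-\mathrm{Re}\,B_0^*B_2\big]\Big\}. \tag{2}
$$

Here $t$ is the light-front fraction of the positron, $r$ is its transverse momentum in units of $m$, and

$$
\lambda=\frac1{4t(1-t)},\qquad p=r-a(\phi),\qquad M(p)=1+p^2,\qquad \Phi=\zeta\lambda\int_0^\phi M\,d\phi' .
$$

With $\langle f\rangle=\int d\phi\,fe^{i\Phi}$, the phase integrals are $B_1=\langle a\rangle$, $B_2=\langle a^2\rangle$ and $B_0=\langle 2r\cdot a-a^2\rangle/(1+r^2)$.

With the usual adiabatic damping at infinity, $\langle M\rangle=0$ and hence $B_0=\langle1\rangle$. The curly bracket in (2) then equals $2\lambda|\langle1\rangle|^2+(2\lambda-1)|\langle p\rangle|^2$. As in classical radiation theory, we integrate by parts:

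$$
\langle f\rangle=\frac{i}{\zeta\lambda}\int e^{i\Phi}\,d(f/M).
$$

This leads to the three-component function $V$ and the source $b_1$,

$$
V(p,\lambda)=\frac2M\Big(\sqrt{1-\tfrac1{2\lambda}}\;p,\ 1\Big),\qquad b_1=E(\phi)\cdot\nabla V,
$$

where $\nabla$ acts on $p$. For any source $b(\phi,p,\lambda)$, define

$$
(T_ab)(\lambda,r)=\int d\phi\,e^{i\Phi}\,b(\phi,r-a(\phi),\lambda),\qquad
\|G\|^2=\int_1^\infty d\lambda\,w(\lambda)\int d^2r\,|G|^2 .
$$

The weight $w=\frac12\lambda^{-3/2}(\lambda-1)^{-1/2}$ is the image of $dt$ and has integral one. Equation (2) becomes

$$
P=\frac{\alpha}{8\pi^2}\|T_ab_1\|^2. \tag{3}
$$

Setting $a=0$ in the operator, but not in the source, gives a Fourier transform:

$$
(T_0b)(\lambda,r)=\hat b\big(\zeta\lambda M(r),r,\lambda\big).
$$

For a unit vector $e$, the azimuthal average of $|e\cdot\nabla V|^2$ is

$$
\frac{4}{M^2}\Big(1-\frac1{2\lambda}\Big)+\frac{4(M-1)}{\lambda M^4}. \tag{4}
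$$

Integrating over $\lambda$ at fixed $\ell=\zeta\lambda M$ reproduces the known term of order $a_0^2$ [7]:

$$
P_1\equiv\frac{\alpha}{8\pi^2}\|T_0b_1\|^2
=\frac{m^2}{4\pi^2\alpha}\int_\zeta^\infty d\ell\,\ell\,|\hat a|^2\sigma_{\rm BW}(\ell s)
=\frac{\alpha\zeta}{8\pi}\int_\zeta^\infty d\ell\,|\hat a|^2\Lambda(\beta). \tag{5}
$$

Here $\beta=\sqrt{1-\zeta/\ell}$ and

$$
\Lambda(\beta)=(3-\beta^4)\ln\frac{1+\beta}{1-\beta}-2\beta(2-\beta^2)\ \ge\ 2\beta .
$$

Equation (5) is the first harmonic of the folding model, with the exact photon number spectrum as weight.

## 3. Total probability

**Theorem 1.** *There are absolute constants $C,c>0$ such that, for every pulse and every $\zeta>0$, one has $P\le C\alpha F_0/\zeta$ and*

$$
|P-P_1|\le\frac{C\alpha}{\zeta}\Big[\varepsilon F_*+e^{-c/\kappa}F_0\Big],\qquad
\varepsilon=\kappa+\min(a_0,\kappa^{1/3}). \tag{6}
$$

*The quantity $\varepsilon$ cannot be replaced by one that is $o(\kappa^{1/3})$ as $\kappa\to0$.*

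The proof is given in Section 4. The bound is small for small $\kappa$, however large $a_0$ is. Its second term has the form of the tunneling law [2], although we do not claim that $c$ reaches $8/3$.

**Corollary 1.** *Suppose that $F(\Omega)$ lies between two positive multiples of $\Omega^{-\gamma}$ for large $\Omega$, with $\gamma>0$. Then, at any fixed intensity,*

$$
P=P_1\big[1+O(\zeta^{-1/3})\big],\qquad\zeta\to\infty .
$$

*Proof.* We have $F_*=\int_0^\infty dx\,e^{-x}F(\zeta/x)=O(\zeta^{-\gamma})$. Choose a fixed $D$ so large that $F(2\zeta)-F(D\zeta)$ exceeds a positive multiple of $\zeta^{-\gamma}$. Restricting (5) to $2\zeta<\ell<D\zeta$ bounds $P_1$ below by a positive multiple of $\alpha\zeta^{-\gamma-1}$. Since $\kappa\propto1/\zeta$, the claim follows from (6). ∎

This covers every compactly supported, piecewise smooth pulse with a jump in some derivative. If $a^{(j)}$ is the lowest such derivative, then $\gamma=2j-1$.

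We now turn to the pulse of [4], with integer $N$ and polarization vector $e_1$:

$$
a=a_0e_1\cos^2\!\Big(\frac{\phi}{2N}\Big)\cos\phi\quad(|\phi|\le\pi N),\qquad a=0\quad\text{otherwise}. \tag{7}
$$

It has $\kappa\le3a_0/\zeta$, $F_0\le Ca_0^2N$, and

$$
\hat a=\frac{a_0e_1}2\big[\hat g(\ell-1)+\hat g(\ell+1)\big],\qquad
\hat g(x)=\frac{\sin\pi Nx}{x(1-N^2x^2)} .
$$

At threshold, $\zeta=1$, the interval $\frac1{4N}<\ell-1<\frac1{2N}$ alone contributes at least a constant times $\alpha a_0^2\sqrt N$ to $P_1$. For $a_0\le1$, the right side of (6) is $O(\alpha a_0^3N)$. Hence

$$
P/P_1=1+O(a_0\sqrt N)\qquad(\zeta=1).
$$

This proves that the criterion of [4], in the form $Na_0^2\ll1$, is sufficient at threshold. Far below threshold it is not needed.

**Corollary 2.** *For the pulse (7) with $\zeta\ge3$ and $\kappa\le1$, uniformly in $a_0$ and $N$,*

$$
P=A_0\frac{\alpha a_0^2}{(N\zeta)^4}\Big[1+O\Big(\kappa^{1/3}+\zeta^{-1}+N^5\zeta^3\big(e^{-c/\kappa}+e^{-\zeta/3}\big)\Big)\Big],
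\qquad A_0=\frac{4832}{363825\,\pi}. \tag{8}
$$

*Proof.* For $\ell\ge3$, uniformly in $N$,

$$
|\hat a|^2=\frac{a_0^2}{2N^4\ell^6}\,(1-\cos2\pi N\ell)\big[1+O(\ell^{-2})\big].
$$

One integration by parts shows that the cosine contributes to (5) at relative order $1/(N\zeta)$ at most. The remaining part gives, with $x=\zeta/\ell$,

$$
A_0=\frac1{16\pi}\int_0^1dx\,x^4\Lambda(\sqrt{1-x})=\frac1{16\pi}\cdot\frac{77312}{363825}.
$$

Splitting the integral for $F_*$ at $|\ell|=3$ gives $F_*\le Ca_0^2(N^{-4}\zeta^{-3}+Ne^{-\zeta/3})$. Now apply (6). ∎

At fixed $N$ and $\zeta\to\infty$, the quadratic dependence on $a_0$ thus persists up to $a_0$ of order $\zeta/\ln\zeta$. At fixed $a_0$ we can also identify the first nonlinear effect.

**Proposition 1.** *For the pulse (7) with fixed $N\ge2$ and any fixed $a_0$, put $\mu=1+3a_0^2/16$. As $\zeta\to\infty$,*

$$
P=\frac{\alpha a_0^2}{(N\zeta)^4}\left[A_0+\frac{\sin(2\pi N\mu\zeta+\pi/4)}{16\sqrt{\pi\mu}\,(2\pi N\zeta)^{3/2}}+O(\zeta^{-2})\right]. \tag{9}
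$$

*Proof.* At the edges $\phi=\pm\pi N$, both $a$ and $a'$ vanish, while $a''$ jumps by $\mp J$, with $J=(-1)^Na_0e_1/(2N^2)$. Let $\Phi_\pm$ be the phases there. Repeated integration by parts gives, up to an overall sign,

$$
T_ab_1=\frac{J\cdot\nabla V(r,\lambda)}{(\zeta\lambda)^2M(r)^2}\big(e^{i\Phi_+}-e^{i\Phi_-}\big)
+\frac{i}{(\zeta\lambda)^3}\sum_\pm v_\pm e^{i\Phi_\pm}+O\Big(\frac{1}{(\zeta\lambda)^4M(r)}\Big).
$$

The $v_\pm(r,\lambda)$ are real. They and their $r$-derivatives are $O(1/M(r))$, uniformly in $\lambda$.

Over the pulse, $a$ has mean zero and $a^2$ has mean $3a_0^2/16$. Therefore $\Phi_+-\Phi_-=\zeta\lambda\theta(\mu+r^2)$, with $\theta=2\pi N$. For a smooth, decaying function $U$, stationary phase gives

$$
\int d^2r\,U(r)\,e^{i\zeta\lambda\theta r^2}=\frac{i\pi U(0)}{\zeta\lambda\theta}+O\big((\zeta\lambda)^{-2}\big). \tag{10}
$$

Consider the terms of order $\zeta^{-5}$ in $|T_ab_1|^2$. Those involving a single edge vanish because $v_\pm$ is real. Those involving both edges are $O(\zeta^{-6})$ after integration, by (10).

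By (4), the nonoscillating term of order $\zeta^{-4}$ contributes

$$
\frac{\alpha J^2}{4\pi\zeta^4}\int_1^\infty d\lambda\,\frac{w}{\lambda^4}\Big(\frac45-\frac{32}{105\lambda}\Big)=A_0\frac{\alpha a_0^2}{(N\zeta)^4}.
$$

We used $\int w\lambda^{-4}d\lambda=128/315$ and $\int w\lambda^{-5}d\lambda=256/693$. The constant agrees with the one found independently in (8).

For the oscillating term, apply (10) with $U(0)=4J^2(1-\frac1{2\lambda})$. The remaining $\lambda$-integral is dominated by its endpoint. With $X=\zeta\theta\mu$,

$$
\int_1^\infty d\lambda\,\frac{w}{\lambda^5}\Big(1-\frac1{2\lambda}\Big)e^{i\lambda X}=\frac14\sqrt{\frac\pi X}\,e^{iX+i\pi/4}+O(X^{-3/2}).
$$

The contribution to $P$ is $\alpha J^2\sin(X+\pi/4)/(4\sqrt{\pi\mu}\,\theta^{3/2}\zeta^{11/2})$, up to $O(\zeta^{-6})$. This is the second term of (9). ∎

The oscillation comes from interference between the two edges. Its period in $\zeta$ is $1/(N\mu)$, where $m\sqrt\mu$ is the Kibble mass [12] for the whole pulse.

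## 4. Folding the spectrum with multiphoton amplitudes

Rescaling $\phi$ by $\zeta$ leaves $P$, $a_0$ and $\kappa$ unchanged and divides $F_0$ and $F_*$ by $\zeta$. We therefore set $\zeta=1$ in this section. In particular $|E|\le\kappa$.

The idea is to remove the frequencies that cannot reach threshold, one photon at a time. Iteration of this kind with optimal truncation is borrowed from superadiabatic theory [13]. It is combined here with an estimate of $T_a$ that is uniform in the pulse.

Fix $0<\delta<1$ and a smooth even function $0\le\psi\le1$, equal to $1$ for $|\ell|\le1-\delta/2$ and to $0$ for $|\ell|\ge1-\delta/4$. Define operators in $\phi$ by

$$
\widehat{\Pi b}=\psi(\ell)\,\hat b,\qquad
\widehat{Rb}=\frac{\psi(\ell)}{i(\lambda M-\ell)}\,\hat b .
$$

They satisfy $(\partial_\phi+i\lambda M)R=\Pi$ and $T_0\Pi=0$. Put

$$
b_{k+1}=E\cdot\nabla Rb_k,\qquad
P_n=\frac{\alpha}{8\pi^2}\big\|T_0(b_1+\dots+b_n)\big\|^2. \tag{11}
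$$

Each $\hat b_k$ is an explicit $k$-fold convolution of the field spectrum. For instance,

$$
\hat b_2(\ell)=\int\frac{d\ell'}{2\pi}\,\hat E(\ell-\ell')\cdot\nabla
\left[\frac{\psi(\ell')\,\hat E(\ell')\cdot\nabla V}{i(\lambda M-\ell')}\right].
$$

Thus $P_n$ is a folding formula with up to $n$ laser photons. It includes their interference, which the model of [4] omits.

**Theorem 2.** *There are constants $C,C_1\ge1$, depending only on $\delta$ and $\psi$, such that for every pulse and every $n\ge1$,*

$$
|P-P_n|\le C\alpha\Big[\min(a_0,\kappa^{1/3})\,X_n^2+X_nY_n+Y_n^2\Big], \tag{12}
$$

$$
X_n=\sum_{k=1}^n(C_1k\kappa)^{k-1}F\Big(\frac{1-\delta}k\Big)^{1/2},\qquad
Y_n=(C_1n\kappa)^nF_0^{1/2}.
$$

For example, let $n\ge2$ and $\kappa\le1$, and let the spectrum be confined to $|\ell|\le(1-\delta)/(n-1)$. Then only $b_n$ contributes to $P_n$. The error is at most an $n$-dependent constant times $\varepsilon\alpha\kappa^{2n-2}F_0$, whatever the pulse length. This is smaller by a factor $\varepsilon$ than the natural size of the $n$th harmonic.

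**Norms.** Let $\rho_0=\sqrt{\delta/8}$ and $\rho\le\rho_0$. For a source holomorphic in $p\in\mathbb C^2$ on $|\mathrm{Im}\,p|<\rho$, set

$$
[b]_\rho(\phi)=\sup_{|\mathrm{Im}\,p|<\rho,\ \lambda\ge1}(1+|\mathrm{Re}\,p|^2)\big(|b|+|\lambda\partial_\lambda b|\big),\qquad
\|b\|_\rho^2=\int d\phi\,[b]_\rho^2 .
$$

We omit the index when $\rho=\rho_0/2$. The letter $C$ denotes constants depending only on $\delta$ and $\psi$.

**Lemma 1.** *If $[b]$ is integrable and square integrable, then for every pulse*

$$
\|T_ab\|\le C\|b\|,\qquad
\Big|\|T_ab\|^2-\|T_0b\|^2\Big|\le C\min(a_0,\kappa^{1/3})\,\|b\|^2. \tag{13}
$$

*Proof.* We use the familiar double phase integral (cf. [14]). Write $\|T_ab\|^2=\iint d\phi\,d\phi'\,K_a(\phi,\phi')$. The kernel is Hermitian, so we may take $\theta=\phi-\phi'>0$. Let $\bar a$ be the mean of $a$ over $[\phi',\phi]$, and put

$$
\tau=\theta+\int_{\phi'}^{\phi}|a-\bar a|^2,\qquad d=\bar a-a(\phi),\qquad d'=\bar a-a(\phi').
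$$

The substitution $r=\bar a+q$ gives

$$
K_a=\int d\lambda\,w\,e^{i\lambda\tau}I(\lambda),\qquad
I=\int d^2q\,e^{i\lambda\theta q^2}Z,\qquad
Z=b(\phi,q+d,\lambda)\cdot b^*(\phi',q+d',\lambda).
$$

Let $S=[b](\phi)\,[b](\phi')$.

*The transverse integral.* By Cauchy's inequalities, the $p$-derivatives of $b$ and $\lambda\partial_\lambda b$ up to order six have $L^2(d^2p)$ norms at most $C[b]$. By the Schwarz inequality, the $q$-derivatives of $Z$ and $\lambda\partial_\lambda Z$ up to order five then have $L^1$ norms at most $CS$. This holds for all shifts $d,d'$.

Hence $|I|\le CS$. Also, the transverse Fourier transform $\tilde Z(\xi)$ and $\lambda\partial_\lambda\tilde Z$ are bounded by $CS(1+|\xi|)^{-5}$. The Fresnel formula

$$
I=\frac{i\pi}{\lambda\theta}\int\frac{d^2\xi}{(2\pi)^2}\,e^{-i\xi^2/(4\lambda\theta)}\tilde Z(\xi)
$$

now gives

$$
|I|+|\lambda\partial_\lambda I|\le\frac{CS}{\lambda\theta}\qquad(\theta\ge1). \tag{14}
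$$

*The longitudinal integral.* If $|f|+|\lambda f'|\le A$ on $[1,\infty)$, then

$$
\Big|\int d\lambda\,wfe^{i\lambda\tau}\Big|\le CA\,\tau^{-1/2}\qquad(\tau\ge1). \tag{15}
$$

Indeed, the interval $\lambda<1+1/\tau$ has $w$-measure at most $\tau^{-1/2}$. On its complement, integration by parts gives at most $A\tau^{-1}[2w(1+1/\tau)+1]$, because $w$ decreases. Here $w(1+1/\tau)\le\sqrt\tau/2$.

Since $\tau\ge\theta$, we conclude that

$$
|K_a|\le CS(1+\theta)^{-3/2}. \tag{16}
$$

The function $(1+\theta)^{-3/2}$ is integrable, so Young's inequality proves the first bound in (13).

*Comparison with $T_0$.* The kernel $K_0$ is obtained by setting $d=d'=0$ and $\tau=\theta$. With $\Delta=\min(\kappa\theta,a_0)$, we have

$$
|d|,|d'|\le2\Delta,\qquad 0\le\tau-\theta\le\theta\Delta^2 .
$$

First remove the shifts. By the mean value theorem, the change in $Z$ obeys the preceding derivative bounds with an extra factor $C\min(1,\Delta)$. The change in the kernel obeys (16) with the same factor.

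Next replace $\tau$ by $\theta$, keeping $d=d'=0$. For $\theta\ge1$, apply (15) to $f=\lambda I$. By (14), the $\tau$-derivative of the kernel is at most $CS\theta^{-3/2}$ for all $\tau\ge\theta$. For $\theta<1$, use $|e^{i\lambda\tau}-e^{i\lambda\theta}|\le\sqrt{2\lambda}\,\Delta$ and $\int w\sqrt\lambda\,d\lambda<\infty$. Combining these estimates with (16) gives

$$
|K_a-K_0|\le CS(1+\theta)^{-3/2}\big[\min(1,\Delta)+\min(1,\theta\Delta^2)\big].
$$

It remains to integrate over $\theta$. Using $\Delta\le a_0$ gives at most $Ca_0$. Using $\Delta\le\kappa\theta$ gives

$$
\int_0^\infty\frac{d\theta}{\theta^{3/2}}\big[\min(1,\kappa\theta)+\min(1,\kappa^2\theta^3)\big]=4\kappa^{1/2}+\tfrac{12}5\kappa^{1/3}.
$$

Young's inequality proves the second bound in (13). For $\kappa>1$, its $\kappa^{1/3}$ alternative follows directly from (16). ∎

**Lemma 2.** *For $k,n\ge1$,*

$$
\|(1-\Pi)b_k\|\le C(C_1k\kappa)^{k-1}F\Big(\frac{1-\delta}{k}\Big)^{1/2},\qquad
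\|b_{n+1}\|\le CY_n. \tag{17}
$$

*Proof.* For $|\mathrm{Im}\,p|<\rho_0$ we have $\mathrm{Re}\,M\ge1-\delta/8+|\mathrm{Re}\,p|^2$. This has two consequences. First, $[\nabla V]_{\rho_0}\le C$. Second, $|\lambda M-\ell|\ge\delta/8$ on the support of $\psi$.

The multiplier of $R$ and its $\lambda\partial_\lambda$-derivative therefore have two uniformly bounded $\ell$-derivatives on a fixed compact interval. Their kernels in $\phi$ are $O((1+\phi^2)^{-1})$, and so

$$
[Rb]_\rho(\phi)\le C\int d\phi'\,\frac{[b]_\rho(\phi')}{1+(\phi-\phi')^2}. \tag{18}
$$

The same bound holds for $\Pi$. Both operators are thus bounded with respect to the $L^1$, $L^2$ and $L^\infty$ norms of $[b]_\rho$.

For $0<h<\rho$, Cauchy's inequality gives $[f\cdot\nabla u]_{\rho-h}\le C|f|\,[u]_\rho/h$. Consider the multilinear expression

$$
b_k[f_k,\dots,f_1]=f_k\cdot\nabla R\cdots f_2\cdot\nabla R\,(f_1\cdot\nabla V).
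$$

Reduce the radius by $h=\rho_0/(2k)$ at each of the $k-1$ steps. For any index $j$, this yields

$$
\|b_k[f_k,\dots,f_1]\|\le C(Ck)^{k-1}\|f_j\|_{L^2}\prod_{i\ne j}\|f_i\|_{L^\infty}. \tag{19}
$$

Taking all $f_i=E$ proves the second bound in (17). The same argument with $L^1$ in place of $L^2$ shows that $[b_k]$ is integrable.

For the first bound, split $E=E_<+E_>$, with

$$
\hat E_<=\psi\big(k\ell/(1-\delta/2)\big)\,\hat E .
$$

The $L^1$ norm of the corresponding convolution kernel is independent of $k$, so $|E_<|\le C\kappa$. Since $(1-\delta/2)^2\ge1-\delta$, we also have $\|E_>\|_{L^2}^2\le F((1-\delta)/k)$.

The spectrum of $b_k[E_<,\dots,E_<]$ lies in $|\ell|\le1-\delta/2$, so $1-\Pi$ annihilates it. Its difference from $b_k$ telescopes into $k$ terms. Each has one factor $E_>$, with the other factors equal to $E$ or $E_<$. Apply (19) with $f_j=E_>$, and use $k\le2^{k-1}$. ∎

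**Proof of Theorem 2.** Let $u=Rb_k$. Along $p=r-a(\phi)$,

$$
\frac d{d\phi}\big(e^{i\Phi}u\big)=e^{i\Phi}\big[(\partial_\phi+i\lambda M)u-E\cdot\nabla u\big]
=e^{i\Phi}\big(\Pi b_k-b_{k+1}\big).
$$

By (18), $u$ vanishes as $\phi\to\pm\infty$. Hence $T_a\Pi b_k=T_ab_{k+1}$. Iteration gives the exact identity

$$
T_ab_1=T_ab_{\rm res}+T_ab_{n+1},\qquad b_{\rm res}=\sum_{k=1}^n(1-\Pi)b_k .
$$

Because $T_0\Pi=0$, we have $P_n=\frac{\alpha}{8\pi^2}\|T_0b_{\rm res}\|^2$. Lemma 2 gives $\|b_{\rm res}\|\le CX_n$ and $\|b_{n+1}\|\le CY_n$. Expanding the square in (3) and applying Lemma 1 proves (12). ∎

**Proof of the bounds in Theorem 1.** Take $\delta=1/2$ and fix $\psi$. Lemma 1 and $\|b_1\|^2\le CF_0$ give $P,P_1\le C\alpha F_0$.

Set $n=\lfloor1/(e^2C_1\kappa)\rfloor$. If $n=0$, then $e^{-c/\kappa}$ is bounded below and (6) follows. Otherwise $C_1k\kappa\le e^{-2}$ for all $k\le n$. By definition (1), $F(1/(2k))\le e^{2k}F_*$. For $2\le k\le n$, the $k$th term of $X_n$ is therefore at most

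$$
C_1\kappa\,k\,e^{4-k}F_*^{1/2}.
$$

Summing over $k$ gives

$$
X_n\le CF_*^{1/2},\qquad \|b_{\rm res}-(1-\Pi)b_1\|\le C\kappa F_*^{1/2}.
$$

Lemma 1 then implies $|P_n-P_1|\le C\alpha\kappa F_*$.

Finally, $Y_n\le e^{-2n}F_0^{1/2}$ and $X_nY_n\le\kappa X_n^2+Y_n^2/\kappa$. For a sufficiently small absolute $c$, we have $e^{-4n}/\kappa\le Ce^{-c/\kappa}$. Inserting these estimates into (12) proves (6). ∎

**Optimality of the exponent.** We use a slow field to assist photons just below threshold, a mechanism studied in [15]. The aim is a family of pulses with $P_1=0$ and $P$ at least of order $\alpha\kappa^{1/3}F_0$.

Let $A\ne0$ be a real Schwartz function with compact spectrum, and put $\Xi(x)=\int_0^xA^2$. Let

$$
Q(x)=\int d\nu\,z(\nu)\,e^{i\nu x},
$$

where $z\ge0$ is smooth, nonzero and compactly supported in a part of $\nu>0$ on which $\mathrm{Re}\,\widehat{A^2}>0$. Then

$$
\int Q\,dx=0,\qquad \int Q\,\Xi\,dx=i\int\frac{d\nu}{\nu}\,z(\nu)\,\widehat{A^2}(\nu)\ne0 .
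$$

Multiply $A$ by a sufficiently small constant and expand the exponential. This ensures that

$$
\int Q\,e^{i\Xi}\,dx\ne0. \tag{20}
$$

For large $L$, consider the pulse

$$
a=e_1\Big[L^{-1/2}A(\phi/L)+2L^{-3/2}\,\mathrm{Re}\big(Q(\phi/L)e^{-i\phi}\big)\Big].
$$

Its spectrum lies in $|\ell|<1$, so $P_1=0$. Up to constant factors, $\kappa\sim L^{-3/2}$, $a_0\sim L^{-1/2}$ and $F_*\le F_0\sim L^{-2}$.

Put $\phi=Lx$, $\lambda=1+y/L$ and $r=L^{-1/2}v$. At fixed $x,y,v$, the difference $\Phi-\phi$ converges to

$$
\Xi_{y,v}(x)=yx+\int_0^x|v-Ae_1|^2dx' .
$$

Dominated convergence and the Riemann-Lebesgue lemma give

$$
L^{1/2}\,T_ab_1\ \longrightarrow\ -i\,\partial_1V(0,1)\int dx\,Q\,e^{i\Xi_{y,v}} .
$$

The limit is continuous in $(y,v)$. It is nonzero at $(0,0)$ by (20). The measure scales as

$$
w\,d\lambda\,d^2r=\big(1+o(1)\big)\,L^{-3/2}\frac{dy}{2\sqrt y}\,d^2v .
$$

Fatou's lemma yields $\liminf L^{5/2}P/\alpha>0$. Hence $P-P_1$ is bounded below by a positive multiple of $\alpha\kappa^{1/3}F_0$, while $e^{-c/\kappa}$ is negligible. This completes the proof of Theorem 1. Since $a_0\sim\kappa^{1/3}$ in this family, the first power of $a_0$ in (6) is optimal too. ∎

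## 5. Summary

The folding description of subthreshold pair production, proposed in [4] as a weak-field model, holds at arbitrary $a_0$ with an error controlled by the Ritus parameter. Equation (6) bounds all nonlinear effects on the total yield by a $\kappa^{1/3}$ correction on the scale of the high-frequency fluence and a term of tunneling form. The exponent $1/3$ is optimal. Equation (12) gives the corresponding statement for all harmonics, uniformly in the pulse length. For pulses with power-law spectral tails, the linear folding is asymptotically exact far below threshold at every intensity. For the $\cos^2$ pulse, Eqs. (8) and (9) give the limiting law and its first nonlinear correction in closed form.

The results concern plane waves, an unpolarized probe and the first order in $\alpha$. We have not evaluated the constants $C$ and $c$. For spectra that decay faster than any power, (6) remains valid as an absolute bound but need not imply $P/P_1\to1$.
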